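# Sharp hypotheses for the local index formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carey, Gayral, Rennie and Sukochev proved the local index formula for nonunital semifinite spectral triples that are infinitely smooth, with all derivatives integrable. We show that their resolvent formula needs no smoothness and only square-integrability. In dimension $p$, the Connes–Moscovici residue formula needs only $\sigma>p/2-1$ square-integrable derivatives of the commutators $[D,a]$. Counterexamples show that both the exponent $2$ and the threshold $p/2-1$ are optimal. We also give a corrected heat kernel formula that holds for every finitely summable spectral triple.

## 1. Statement of results

### 1.1 Setting

Let $\mathcal N\subset B(\mathcal H)$ be a von Neumann algebra with a faithful normal semifinite trace $\tau$. Write $L^q=L^q(\mathcal N,\tau)$, and write $S\equiv T$ if $S-T$ is $\tau$-compact.

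A *spectral triple* consists of a $*$-algebra $\mathcal A\subset\mathcal N$ and a self-adjoint operator $D$ affiliated to $\mathcal N$. Each $a\in\mathcal A$ preserves $\operatorname{dom}D$, the commutator $da=[D,a]$ is bounded, and $a\Delta^{-1/2}\equiv0$, where $\Delta=1+D^2$. We assume neither a unit nor separability. The grading is $\gamma$, with $\gamma=1$ in the odd case. Put $\delta=[|D|,\cdot\,]$.

Fix a projection $e$ (even case) or a unitary $u$ (odd case) in a matrix algebra over $\mathcal A^\sim=\mathcal A\oplus\mathbb C$. Let $1_a$ be the scalar part of $a$, and put $e_0=1_e$. Multiplying $u$ by a scalar unitary, we assume $1_u=1$. For $x>0$ let
$$F=\frac{D}{\sqrt{x^2+D^2}},\quad G=\frac{x}{\sqrt{x^2+D^2}},\quad \hat F=\begin{pmatrix}F&G\\G&-F\end{pmatrix},\quad \hat P=\frac{1+\hat F}2,\quad \hat a=a\oplus1_a .$$
With the grading $\gamma\oplus-\gamma$ in the even case, the index pairing is the Breuer index
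$$\operatorname{Ind}=\operatorname{Index}(\hat e\hat F_+\hat e),\qquad\text{respectively}\qquad \operatorname{Ind}=\operatorname{Index}(\hat P\hat u\hat P).$$
It is independent of $x$, so it is unchanged when $D$ is rescaled. For separable $\mathcal A$ it is the numerical Kasparov pairing [CGRS, Prop. 3.13].

Fix $p\ge1$. Let $M$ be the largest integer $\le p+1$ with the parity of the triple, so that $M+1>p$. As in [CGRS], consider the $*$-algebra
$$\mathcal B_2=\{T\in\mathcal N:\ T\Delta^{-s/4},\ T^*\Delta^{-s/4}\in L^2\text{ for all }s>p\}.$$
The algebra $\mathcal B_1\subset\mathcal B_2$ of integrable elements is spanned by products of two elements of $\mathcal B_2$.

### 1.2 Previous results

The local index formula is due to Connes and Moscovici [CM]. It was reproved by Higson [H], and extended to semifinite triples in [CPRS2] and to algebras with local units in [R].

The most general version I know is [CGRS, Thm. 4.33]. It assumes that $\mathcal A$ is separable and *smoothly summable*:
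$$\delta^k(a),\ \delta^k(da)\in\mathcal B_1\qquad\text{for all }k\ge0,\ a\in\mathcal A .$$
It concludes that $\operatorname{Ind}$ is computed by the Chern character in degree $M$ and by the resolvent cocycle. If the spectral dimension is isolated, it is also computed by the residue cocycle. The authors leave open the question of the weakest hypotheses.

The later nonunital results in [CGPRS] and [SZ] also assume infinite smoothness. More is known when $D$ has compact resolvent:

- The JLO cocycle [JLO] computes the index without smoothness [GS, G].
- Rennie and Senior [RS] prove the resolvent formula for weakly $QC^\infty$ triples.
- Finite smoothness suffices for the Hochschild class [CPRS1].

I know of no earlier sharp smoothness threshold for the residue formula, even for compact resolvent.

### 1.3 The resolvent formula

Let $\Sigma_m=\{r\in(0,1)^{m+1}:\sum r_j=1\}$, with total mass $1/m!$. Set
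$$\langle T_0,\dots,T_m\rangle_t=\int_{\Sigma_m}\tau\big(T_0e^{-tr_0D^2}\cdots T_me^{-tr_mD^2}\big)\,dr,\qquad \langle T\rangle_t=\tau\big(e^{-tD^2/2}Te^{-tD^2/2}\big),$$
$$J^t_m(a_0,\dots,a_m)=t^{m/2}\langle\gamma a_0,da_1,\dots,da_m\rangle_t,\qquad \Phi^z_m=\int_0^\infty t^{z-1}e^{-t}J_m^t\,dt .$$
Up to normalisation, $\Phi^z$ is the resolvent cocycle (see the end of §4). With $\operatorname{tr}$ the matrix trace, put
$$\mathrm{ch}_0=\operatorname{tr}(e-e_0),\qquad \mathrm{ch}_{2k}=(-1)^k\frac{(2k)!}{k!}\operatorname{tr}\big((e-\tfrac12)\otimes e^{\otimes2k}\big),$$
$$\mathrm{ch}_1=-\frac1{\sqrt\pi}\operatorname{tr}\big((u^*-1)\otimes u\big),\qquad \mathrm{ch}_{2k+1}=-\frac{(-1)^kk!}{\sqrt\pi}\operatorname{tr}\big((u^*\otimes u)^{\otimes(k+1)}\big)$$
for $k\geq1$. Components of the wrong parity are zero.

The element $y=e-e_0$ satisfies $y=e_0y+ye_0+y^2$. Multiplying by $1-2e_0$ and taking matrix traces gives
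$$\mathrm{ch}_0=\operatorname{tr}\big((1-2e_0)(e-e_0)^2\big).\tag{1}$$
So $J_0^t(\mathrm{ch}_0)$ is defined as soon as $\mathcal A\subset\mathcal B_2$.

**Theorem A.** *Suppose only that $\mathcal A\cup d\mathcal A\subset\mathcal B_2$. Then:*

1. *$[\hat F,\hat a]\in L^{M+1}$ for all $a\in\mathcal A$, so the Chern character in degree $M$ computes $\operatorname{Ind}$.*
2. *$\operatorname{Ind}=\sum_{m\ge0}J_m^t(\mathrm{ch}_m)$ for every $t>0$.*
3. *Each $\Phi_m^z(\mathrm{ch}_m)$ is holomorphic for $\operatorname{Re}z>(p-m)/2$, and $\sum_{m\le M}\Phi_m^z(\mathrm{ch}_m)-\Gamma(z)\operatorname{Ind}$ extends holomorphically to $\operatorname{Re}z>-1/2$.*

For example, on a manifold of bounded geometry the hypothesis holds for bounded Lipschitz functions $f$ with $f,df\in L^2$, by the Hilbert–Schmidt estimate of [CGRS, §5.1]. The algebra used there has all derivatives in $L^1$.

### 1.4 The residue formula

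For $T\in\mathcal B_2$, apply the spectral theorem to left and right multiplication by $D$ on $L^2$. This gives a positive measure $\nu_T$ on $\mathbb R^2$ with
$$\|g(D)Th(D)\|_2^2=\iint|g(\lambda)h(\mu)|^2\,d\nu_T .$$
Put $\omega=(1+\min(\lambda^2,\mu^2))^{1/2}$. For $\sigma\ge0$ define
$$\mathcal B_2^\sigma=\Big\{T\in\mathcal B_2:\ \iint\big||\lambda|-|\mu|\big|^{2\sigma}\omega^{-s}\,d\nu_T<\infty\text{ for all }s>p\Big\}.$$
These spaces decrease as $\sigma$ increases, and $\mathcal B_2^0=\mathcal B_2$. If $\delta^j(T)\in\mathcal B_2$ for $0\le j\le k$, then $T\in\mathcal B_2^k$.

The residue formula involves the $k$-fold commutators $T^{(k)}$ with $D^2$. These need not exist for nonsmooth $T$, so we regularise them.

Call $h(y)=\int e^{ivy}d\hat h(v)$ a *multiplier* if $\hat h$ is a finite measure, and put
$$h(\partial)T=\int\Delta^{iv}T\Delta^{-iv}\,d\hat h(v).$$
Fix an even real $\chi\in C_c^\infty(-2,2)$ equal to $1$ on $[-1,1]$, and let $T^\flat=\chi(\partial)T$. For $T\in\mathcal B_2$ and $c\in\mathbb C$ we have $\Delta^cT^\flat\Delta^{-c}=(e^{cy}\chi)(\partial)T\in\mathcal B_2$. Hence, for $k\in\mathbb N_0^m$,
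$$\zeta_k^z(a_0,\dots,a_m)=\tau\big(\gamma\,a_0^\flat\,(da_1)^{\flat(k_1)}\cdots(da_m)^{\flat(k_m)}\Delta^{-|k|-m/2-z}\big)$$
is holomorphic for $\operatorname{Re}z>(p-m)/2$ when $\mathcal A\cup d\mathcal A\subset\mathcal B_2$. Here $a_0\in\mathcal A^\sim$ if $m\ge2$, and $a_0\in\mathcal A$ if $m=1$. For $m=0$ we use $\tau(\gamma\Delta^{-z/2}a_0\Delta^{-z/2})$ with $a_0\in\mathcal B_1$.

Let $\alpha(k)^{-1}=k_1!\cdots k_m!\,(k_1+1)(k_1+k_2+2)\cdots(|k|+m)$, with $\alpha=1$ for $m=0$. Define
$$Z(z)=\sum_{m\le M}\ \sum_{|k|\le M-m}(-1)^{|k|}\alpha(k)\,\Gamma\big(z+|k|+\tfrac m2\big)\,\zeta_k^z(\mathrm{ch}_m).$$

The same zeta functions are defined without the symbols $\flat$ under the following condition.

**(W)** Each $T\in\mathcal A\cup d\mathcal A$ preserves $\bigcap_k\operatorname{dom}D^k$, and $\Delta^cT\Delta^{-c}\in\mathcal B_2$ for all real $c$.

**Theorem B.** *Suppose that $\mathcal A\subset\mathcal B_2$ and $d\mathcal A\subset\mathcal B_2^\sigma$, where $\sigma\ge0$ and $\sigma>p/2-1$. Then $Z(z)-\operatorname{Ind}/z$ extends holomorphically to $\operatorname{Re}z>-\eta$ for some $\eta>0$. If (W) holds, the same is true with all symbols $\flat$ omitted.*

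Suppose the individual zeta functions continue to a punctured neighbourhood of $0$. Divide $Z$ by $\Gamma(z+1)$ in the even case, or by $\Gamma(z+\frac12)/\sqrt\pi$ in the odd case, and take residues term by term. The result is exactly the pairing with the residue cocycle of [CGRS, Def. 4.2].

Smoothly summable triples satisfy (W) by [CGRS, Lemma 2.26]. So Theorems A and B contain [CGRS, Thm. 4.33].

**Theorem C (sharpness).**

1. *For every $p\ge2$ and either parity, there is a unital triple in $B(\mathcal H)$ of spectral dimension $p$ for which $\operatorname{res}_{z=0}Z\ne\operatorname{Ind}$. It satisfies (W) and $d\mathcal A\subset\mathcal B_2^{p/2-1}$, and it is $QC^k$ for all integers $k\le p/2-1$. Moreover $T^\flat=T$ on $\mathcal A\cup d\mathcal A$, and all the $\zeta_k^z$ are meromorphic on $\mathbb C$ with at most simple poles.*
2. *For every $p\ge1$ there is an even triple with $d\mathcal A=0$ and $a\Delta^{-s/2q}\in L^q$ for all $a\in\mathcal A$, $s>p$ and $q>2$. It has a projection $e$ with $\mathrm{ch}_0\in\mathcal B_1$, so all terms in A(2), A(3) and B are defined, and all three formulas fail.*

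Thus, for triples with compact resolvent and spectral dimension $p$, **the condition $QC^k$ implies the residue formula of Theorem B if and only if $p<2k+2$.**

### 1.5 Arbitrary finitely summable triples

In the even case put $\varepsilon=\gamma(2e-1)$ and $\varepsilon_0=\gamma(2e_0-1)$. In the odd case replace $D$ by $D\oplus-D$ and put
$$\varepsilon=\begin{pmatrix}0&u\\u^*&0\end{pmatrix},\qquad\varepsilon_0=\begin{pmatrix}0&1\\1&0\end{pmatrix}.$$
This convention applies to all formulas involving $\varepsilon$. In both cases $\varepsilon$ and $\varepsilon_0$ are self-adjoint unitaries, and $\varepsilon_0$ anticommutes with $D$. Let
$$V=\varepsilon-\varepsilon_0,\qquad W=D\varepsilon+\varepsilon D=DV+VD.$$
The operator $W$ is bounded. For a function $f$ of $\theta$, write $[\theta^j]f=f^{(j)}(0)/j!$ and $\mathcal R_nf=f(1)-\sum_{j<n}[\theta^j]f$.

**Theorem D.** *Suppose only that $a\Delta^{-1/2}\in L^q$ for all $a\in\mathcal A$, where $1\le q<\infty$. For every integer $n\ge2q$ and every $t>0$,*
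$$\operatorname{Ind}=\sum_{m\ge0}\frac{(-1)^m}{\sqrt\pi}\int_0^\infty e^{-x^2}\,\mathcal R_n\langle\varepsilon_0+\theta V,\underbrace{B_\theta,\dots,B_\theta}_m\rangle_t\,dx,\tag{2}$$
*where $B_\theta=\theta x\sqrt t\,W-\theta(1-\theta)x^2V^2$. The terms with $m>n$ sum to $O(\sqrt t)$ as $t\to0$.*

In (2) the bracket is expanded multilinearly in $\varepsilon_0,V,W,V^2$, and $\mathcal R_n$ acts on the scalar coefficients. Only brackets with at least $n$ letters $V,W$ survive, and we show that these converge.

Theorem D applies to every finitely summable triple in the sense of [CGRS]. It also applies to the nonintegrable Bott projector of [CGRS, §4.10].

All four theorems concern the numerical index pairing, as does [CGRS, Thm. 4.33]. We make no claim about cyclic cohomology classes.

**Sources of ideas.** The operators $D+x\varepsilon$ occur in [G, CPRS2], and as spectral localizers and Callias-type operators [SS]. Traces of Taylor remainders come from higher order spectral shift theory [K, vNS]. The frequency splitting in §5 is modelled on paradifferential calculus [B]. The example for C(2) uses the classical fact that a sum of commutators of operators in $L^q$, $q>2$, can have nonzero trace; compare [PT].

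## 2. The pairing as a relative index

We use the standard properties of the Breuer index of operators between ranges of projections [CPRS2, Part II]. It is invariant under compact perturbations and norm-continuous homotopies, and it is additive under composition.

For invertible self-adjoint operators $K,K'$ with bounded difference,
$$1_{>0}(K)-1_{>0}(K')=-\frac1{2\pi}\int_{\mathbb R}(K-iy)^{-1}(K-K')(K'-iy)^{-1}dy.\tag{3}$$

**Lemma 1.** *Let $x\ge1+2\|W\|$. Then $D+x\varepsilon$ and $D+x\varepsilon_0$ have no spectrum in $[-x/2,x/2]$. Their respective positive spectral projections $Q$ and $P$ satisfy $Q\equiv P$, and*
$$\operatorname{Index}(PQ:Q\mathcal H\to P\mathcal H)=\operatorname{Ind}.$$

*Proof.* Put $H=D+x\varepsilon$. Then
$$\|H\xi\|^2=\|D\xi\|^2+x^2\|\xi\|^2+x(W\xi,\xi)\ge\tfrac12x^2\|\xi\|^2,$$
and $(D+x\varepsilon_0)^2=D^2+x^2$. This gives the gap, and (3) gives $Q\equiv P$.

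For $\xi\in Q\operatorname{dom}D$, the function $r\mapsto(\varepsilon e^{-rH}\xi,e^{-rH}\xi)$ tends to $0$ as $r\to\infty$. It is nonincreasing because $H\varepsilon+\varepsilon H=W+2x\ge0$. Hence $Q\varepsilon Q\ge0$, and similarly $Q^\perp\varepsilon Q^\perp\le0$.

Put $E=(1+\varepsilon)/2$ and $E_0=(1+\varepsilon_0)/2$. The inequalities above give $\|E^\perp Q\|,\|EQ^\perp\|\le2^{-1/2}$, so $\|Q-E\|<1$. Likewise $\|P-E_0\|<1$. Thus $QE$ and $E_0P$ are isomorphisms between the corresponding ranges, and
$$\operatorname{Index}(PQ)=\operatorname{Index}(E_0PQE)=\operatorname{Index}(E_0PE:E\mathcal H\to E_0\mathcal H).$$

*Odd case.* Here $P=\hat P$, $[P,\hat u]\equiv0$ and $\hat uE_0=E\hat u$. Therefore
$$\operatorname{Ind}=\operatorname{Index}(E_0P\hat uPE_0)=\operatorname{Index}(E_0PE\,\hat uE_0)=\operatorname{Index}(E_0PE).$$

*Even case.* Here $2P=1+F+G\varepsilon_0$. Since $E_0FGE\equiv E_0FGE_0=0$, we have $2E_0PE\equiv(1+G)T$ with $T=E_0(1+F)E$. On $e\mathcal H_+\oplus e^\perp\mathcal H_-$,
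$$T(\xi,\zeta)=\big(e_0(\xi+F\zeta),\ e_0^\perp(F\xi+\zeta)\big).$$
Add the identity of $e^\perp\mathcal H_-$ to $\hat e\hat F_+\hat e$. Because $[F,e]\equiv0$ and $G(e-e_0)\equiv0$, the result is, modulo compacts, the map
$$e\mathcal H_+\oplus e_0\mathcal H_-\oplus e^\perp\mathcal H_-\to\mathcal H_-\oplus e_0\mathcal H_+,\qquad(\xi,\eta,\zeta)\mapsto\big(F\xi+G\eta+\zeta,\ e_0(G\xi-F\eta)\big).$$
Compose it with the unitary that is the identity on $e_0^\perp\mathcal H_-$ and is $(v,w)\mapsto(Gv-Fw,\,Fv+Gw)$ on $e_0\mathcal H_-\oplus e_0\mathcal H_+$. We obtain
$$\big(e_0^\perp(F\xi+\zeta),\ \eta+e_0G\zeta,\ e_0(\xi+F\zeta)\big).$$
As $e_0Ge^\perp\equiv0$, this is $T\oplus1$ modulo compacts. So $\operatorname{Index}T=\operatorname{Ind}$. ∎

## 3. Estimates for the brackets

The three lines theorem gives, for $T\in\mathcal N$, $a,b\ge0$ and $0<\vartheta\le1$,
$$\Delta^{-a}T\Delta^{-b}\in L^q\ \Longrightarrow\ \Delta^{-\vartheta a}T\Delta^{-\vartheta b}\in L^{q/\vartheta}.\tag{4}$$

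Put $|T|_s=\|T\|+\|T\Delta^{-s/4}\|_2+\|\Delta^{-s/4}T\|_2$. For $m\ge1$, $T_j\in\mathcal B_2$ and $s>p$,
$$\big|\tau\big(T_0e^{-tr_0D^2}\cdots T_me^{-tr_mD^2}\big)\big|\le C_s\Big(1+\frac{m+1}t\Big)^{s/2}\prod_j|T_j|_s.\tag{5}$$
To see this, choose $j$ with $r_j\ge1/(m+1)$. With indices read cyclically, write
$$T_je^{-tr_jD^2}T_{j+1}=(T_j\Delta^{-s/4})(\Delta^{s/2}e^{-tr_jD^2})(\Delta^{-s/4}T_{j+1}),$$
and estimate all other factors in operator norm.

If $m\ge2$, then $T_0$ may instead be any element of $\mathcal N$ commuting with $D^2$, with $\|T_0\|$ in place of $|T_0|_s$. One absorbs it into $T_1$ and merges the first and last heat factors. For such $T_0$ and for $S,S'\in\mathcal B_2$, we also have
$$|\langle T_0,SS'\rangle_t|=|\langle T_0SS'\rangle_t|\le C_s(1+1/t)^{s/2}\|T_0\|\,|S|_s|S'|_s .$$

For $0<\Lambda\le\infty$ let $\Pi=1_{[-\Lambda,\Lambda]}(D)$, which commutes with $\varepsilon_0$. Put $V_\Lambda=\Pi V\Pi$ and $W_\Lambda=\Pi W\Pi$. Fix a unitary $U\in\mathcal N$ commuting with $D$. A *word* is a tuple $(UT_0,T_1,\dots,T_m)$ with
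$$T_0\in\{\varepsilon_0,V_\Lambda\},\qquad T_j\in\{W_\Lambda,\ V_\Lambda^2,\ \Pi V^2\Pi\}\quad(j\ge1).$$
Its *degree* is the total number of letters $V$ and $W$, where a square counts twice.

**Lemma 2.** *Assume one of the following:*

- *(i) $V\Delta^{-1/2}\in L^q$, $n\ge2q$ and $s=n$;*
- *(ii) $V,W\in\mathcal B_2$, $n=2$ and $s>p$.*

*Then the bracket of every word of degree at least $n$ converges absolutely, and*
$$|\langle UT_0,\dots,T_m\rangle_t|\le C^{m+1}(1+1/t)^{s/2}/m!$$
*with $C$ independent of $m,t,\Lambda$. As $\Lambda\to\infty$, the bracket tends to its value at $\Lambda=\infty$.*

*Proof.* In case (ii) the bound follows from (5) and the remarks after it.

In case (i), the identity $W=DV+VD$ gives $\Delta^{-1/2}W\Delta^{-1/2}\in L^q$. By (4), $V\Delta^{-1/4}$ and $\Delta^{-1/4}W\Delta^{-1/4}$ lie in $L^n$. So for an entry $T$ of degree $d\in\{1,2\}$, the operator $\Delta^{-1/4}T\Delta^{-1/4}$ is bounded in $L^{n/d}\cap L^n$, uniformly in $\Lambda$.

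Select at most $n$ entries, with exponents $n$ or $n/2$ whose reciprocals add up to $1$. Estimate the other entries in operator norm. If $T_0$ is selected, it needs a factor $\Delta^{-1/4}$ only on its right. Hölder's inequality bounds the trace norm of the integrand by
$$C^{m+1}\prod_j\big(1+1/(tr_j)\big)^{a_j},\qquad0\le a_j\le\tfrac12,\quad\sum_j a_j\le\tfrac n2 .$$
The bound follows from
$$\int_{\Sigma_m}\prod_jr_j^{-a_j}\,dr=\frac{\prod_j\Gamma(1-a_j)}{\Gamma(m+1-\sum_j a_j)}\le\frac{C^{m+1}}{m!}.$$

In both cases the factors estimated in Schatten norms converge in those norms as $\Lambda\to\infty$. The remaining factors converge boundedly and $*$-strongly. Dominated convergence gives the last assertion. ∎

## 4. Proofs of Theorems D and A

**Proposition 3.** *Formula (2) holds under either hypothesis of Lemma 2.*

*Proof.* Rescaling $D$, we may take $t=1$. Steps 1–4 treat case (i), and Step 5 deduces case (ii).

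**Step 1: cutoff.** For $\Lambda<\infty$ put $\varepsilon_\theta=\varepsilon_0+\theta V_\Lambda$ and $H_\theta=H_{x,\theta}=D+x\varepsilon_\theta$. On $\Pi^\perp\mathcal H$ nothing depends on $\theta$. On $\Pi\mathcal H$ the operator $D$ is bounded and $V_\Lambda\in L^n$. Duhamel's formula gives
$$\|\partial_\theta^je^{i\xi H_\theta}\|_{n/j}\le\big(x|\xi|\,\|V_\Lambda\|_n\big)^j\qquad(1\le j\le n).$$
Let $g\in C^\infty(\mathbb R)$ and $\varphi=g'$. By Fourier inversion, the traces below exist and are continuous in $g$. Define $\Xi_x(\varphi)=\tau(\mathcal R_ng(H_{x,\theta}))$. Then
$$\tau\big(\partial_\theta^ng(H_\theta)\big)=x\,\tau\big(V_\Lambda\,\partial_\theta^{n-1}\varphi(H_\theta)\big),\tag{6}$$
$$\Xi_X(\varphi)=\int_0^X\tau\big(\mathcal R_n[\varepsilon_\theta\varphi(H_{x,\theta})]\big)\,dx.\tag{7}$$
For polynomial $g$, both identities follow from cyclicity of the trace, since each monomial that occurs has at least $n$ factors $V_\Lambda$. The general case follows by density.

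If $V_\Lambda\in L^2$, the same argument proves (6) in every order $j\ge2$, and proves (7) with $[\theta^j]$ in place of $\mathcal R_n$ on both sides.

**Step 2: a uniform bound.** We claim that there is a Schwartz seminorm $\|\cdot\|_*$, independent of $x$ and $\Lambda$, such that
$$|\Xi_x(\varphi)|\le(1+x)^{2n}\|\varphi\|_*.\tag{8}$$
Let $R=(H_\theta-z)^{-1}$ with $0\le\theta\le1$. Then
$$\|V_\Lambda R\|_n\le\|V\Delta^{-1/2}\|_n\,\|(D-i)R\|\le C(1+x)\frac{1+|z|}{|\operatorname{Im}z|},$$
$$V_\Lambda\,\partial_\theta^{n-1}R=(n-1)!\,(-x)^{n-1}(V_\Lambda R)^n .$$
Choose an almost analytic extension of $\varphi$ with $|\bar\partial\tilde\varphi(z)|\le C_\varphi|\operatorname{Im}z|^n(1+|z|)^{-n-3}$, where $C_\varphi$ is a Schwartz seminorm. The Helffer–Sjöstrand formula then bounds (6) by $C\,C_\varphi(1+x)^{2n}$. Taylor's formula with integral remainder gives (8).

**Step 3: functions supported in the gap.** Fix $x\ge1+2\|W\|$. We claim that for all large $\Lambda$,
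$$\Xi_x(\varphi)=\operatorname{Ind}\cdot\int\varphi\qquad\text{whenever }\operatorname{supp}\varphi\subset[-x/2,x/2].\tag{9}$$

We have $V-V_\Lambda=\Pi^\perp V+\Pi V\Pi^\perp$ and $\|\Pi^\perp\Delta^{-1/2}\|\to0$. So $H_1\to D+x\varepsilon$ in the norm resolvent sense. For large $\Lambda$, therefore, $H_1$ has no spectrum in $[-x/2,x/2]$. By (3), its positive projection $Q_1$ satisfies $Q_1\equiv P$ and tends to $Q$ in norm. Lemma 1 gives $\operatorname{Index}(PQ_1)=\operatorname{Ind}$ for large $\Lambda$.

Fix such a $\Lambda$. The truncations $V_\Lambda1_{\{|V_\Lambda|>\kappa\}}$ lie in $L^2$ and tend to $V_\Lambda$ in norm and in $L^n$ as $\kappa\to0$. For small $\kappa$ they preserve the gap and the index, and the corresponding $\Xi_x(\varphi)$ converge by Duhamel's formula. So in proving (9) we may assume $V_\Lambda\in L^2$. By linearity we may also assume $\int\varphi=1$, and we take $g(\lambda)=\int_{-\infty}^\lambda\varphi$.

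Near $\theta=0$ we have $\varphi(H_\theta)=0$. By (6), $\tau([\theta^j]g(H_\theta))=0$ for $j\ge2$. Hence
$$\Xi_x(\varphi)=\tau\big(Q_1-P-[\theta^1]g(H_\theta)\big).$$
Near $\theta=0$ the operator $g(H_\theta)$ is a projection, so its derivative at $0$ is off-diagonal with respect to $P$. Taking diagonal blocks,
$$\Xi_x(\varphi)=\tau(P^\perp Q_1P^\perp)-\tau(PQ_1^\perp P)=\tau(Q_1-Q_1PQ_1)-\tau(P-PQ_1P).$$
By polar decomposition of $PQ_1$, this equals $\operatorname{Index}(PQ_1)$. This proves (9).

**Step 4: the Gaussian.** Let $\varphi(\lambda)=\pi^{-1/2}e^{-\lambda^2}$. Apply (9) to $\chi(4\lambda/X)\varphi(\lambda)$ and (8) to the rest of $\varphi$. This gives
$$\lim_{X\to\infty}\ \limsup_{\Lambda\to\infty}\ |\Xi_X(\varphi)-\operatorname{Ind}|=0.\tag{10}$$
Since $\varepsilon_0V+V\varepsilon_0=-V^2$,
$$H_\theta^2=D^2+x^2+B^\Lambda_\theta,\qquad B_\theta^\Lambda=\theta xW_\Lambda-\theta x^2\,\Pi V^2\Pi+\theta^2x^2V_\Lambda^2 .$$
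The Dyson expansion gives
$$\tau\big(\mathcal R_n[U\varepsilon_\theta e^{-H_\theta^2}]\big)=e^{-x^2}\sum_{m\ge0}(-1)^m\,\mathcal R_n\langle U\varepsilon_\theta,B_\theta^\Lambda,\dots,B_\theta^\Lambda\rangle_1.\tag{11}$$
The coefficient of $\theta^j$ involves only words of degree at least $j$. By Lemma 2, the right side converges as $\Lambda\to\infty$, boundedly on compact $x$-intervals, to the same expression with $B_\theta$.

In this limit, the $m$-th bracket is divisible by $\theta^n$ when $m\ge n$. Applying $\mathcal R_n$ to it therefore gives its value at $\theta=1$, namely $x^m\langle U\varepsilon,W,\dots,W\rangle_1$. This is bounded by $C^{m+1}x^m/m!$, so the limiting series can be integrated term by term over $(0,\infty)$. Now (7), (10) and (11) with $U=1$ give (2).

**Step 5: case (ii).** By (4), case (i) holds for some $n$. Since $\mathcal R_2-\mathcal R_n=\sum_{2\le j<n}[\theta^j]$, it suffices to show that
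$$c_j^\Lambda(x)=e^{-x^2}\sum_{m\le j}(-1)^m[\theta^j]\langle\varepsilon_\theta,B_\theta^\Lambda,\dots,B_\theta^\Lambda\rangle_1$$
has integral zero for $j\ge2$ and $\Lambda=\infty$. For finite $\Lambda$ we have $V_\Lambda\in L^2$, so Step 1 gives
$$\int_0^Xc_j^\Lambda(x)\,dx=\frac Xj\,\tau\big(V_\Lambda[\theta^{j-1}]e^{-H_{X,\theta}^2}\big).$$
The right side is $e^{-X^2}$ times a polynomial, so $\int_0^\infty c_j^\Lambda=0$. Finally, $e^{x^2}c_j^\Lambda(x)$ is a polynomial of degree at most $2j$, and its coefficients converge as $\Lambda\to\infty$ by Lemma 2(ii). ∎

**Proof of Theorem D.** Formula (2) is case (i) of Proposition 3. By Lemma 2, for $m>n$ and $t\le1$ its $m$-th term is at most $C^{m+1}t^{(m-n)/2}\,\Gamma(\frac{m+1}2)/m!$. These terms sum to $O(\sqrt t)$. ∎

**Proof of Theorem A.** (1) Let $\hat D=\begin{pmatrix}D&x\\x&-D\end{pmatrix}$. Then
$$[\hat F,\hat a]=-\frac1\pi\int_{\mathbb R}(\hat D-iy)^{-1}[\hat D,\hat a](\hat D-iy)^{-1}dy,$$
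and $[\hat D,\hat a]$ has entries in $\mathcal B_2$. Take $q=M+1\ge2$ and $p<s<q$. By (4), the integrand is $O((1+|y|)^{s/q-2})$ in $L^q$, which is integrable. This summability is all that the usual Chern character computation [CGRS, §3.6] uses.

(2) With $n=2$, formula (2) reads
$$\operatorname{Ind}=-\tfrac14\langle\varepsilon_0V^2\rangle_t-\frac{\sqrt t}{2\sqrt\pi}\langle V,W\rangle_t+\sum_{m\ge2}(-\sqrt t)^m\,\frac{\Gamma(\frac{m+1}2)}{2\sqrt\pi}\,\langle\varepsilon,W,\dots,W\rangle_t.\tag{12}$$

In the even case $V=2\gamma(e-e_0)$ and $W=-2\gamma\,de$. Terms with an odd number of $W$'s vanish by the grading. The first term is $J_0^t(\mathrm{ch}_0)$ by (1). For $m=2k$ the bracket is $2(-4)^k\langle\gamma(e-\frac12),de,\dots,de\rangle_t$. Since $4^k\Gamma(k+\frac12)=\sqrt\pi\,(2k)!/k!$, this term is $J_{2k}^t(\mathrm{ch}_{2k})$.

In the odd case $W=\begin{pmatrix}0&du\\-d(u^*)&0\end{pmatrix}$. Terms with an even number of $W$'s are off-diagonal and vanish. Take $U=1\oplus-1$. Then $2xU\varepsilon_\theta=[U,H_\theta]$, so for $n=2$ the left side of (11) vanishes by cyclicity, as in Step 1.

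Let $\Lambda\to\infty$, compare powers of $x$, and rescale $D$. We obtain $\langle UV,W\rangle_t=0$ and $\langle U\varepsilon,W,\dots,W\rangle_t=0$ for odd $m\ge3$. So the two diagonal blocks contribute equally to each term of (12). For $m=2k+1$ the lower block is
$$(-1)^k\langle u^*,du,d(u^*),\dots,du\rangle_t,$$
with $u^*-1$ in the first slot if $k=0$. Hence the term is $J_m^t(\mathrm{ch}_m)$.

(3) By (5), $J_m^t(\mathrm{ch}_m)=O(t^{(m-s)/2})$ as $t\to0$, for each $s>p$. It grows at most polynomially as $t\to\infty$. This gives the stated holomorphy. Taking $s<M+1$, Lemma 2 and (12) give
$$\sum_{m\le M}J_m^t(\mathrm{ch}_m)-\operatorname{Ind}=O(t^{(M+2-s)/2})=O(\sqrt t).$$
Integrate against $t^{z-1}e^{-t}$. ∎

**Comparison with [CGRS].** Suppose the triple is smoothly summable, and put $w=p/2+r$. By the Laplace representation of $\lambda^{-w}$, the expectation in their Definition 4.4 is
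$$\frac{(-1)^m}{\Gamma(w)}\int_0^\infty t^{w+m-1}e^{-t(1+s^2)}\langle\gamma a_0,da_1,\dots,da_m\rangle_t\,dt .$$
Performing their $s$-integral and using the duplication formula gives
$$\phi^r_m=(\sqrt{2i})^{\bullet}\,\frac{\sqrt\pi}{\Gamma(z+\frac12)}\,\Phi_m^z,\qquad z=r+\frac{p-1}2,$$
where $\bullet\in\{0,1\}$ is the parity. In their setting, replacing $u^*$ by $u^*-1$ in $\mathrm{ch}_1$ changes only traces of commutators with $D$, which vanish. So A(3) is their resolvent formula.

## 5. Proof of Theorem B

Fix $m\le M$, and put $w=z+m/2$, $N=M-m+1$, $T_0=\gamma a_0$ and $T_j=da_j$. Call a function of $w$ *negligible* if it extends holomorphically to $\operatorname{Re}w>m/2-\eta$ for some $\eta>0$. By Theorem A(3), it suffices to prove that
$$\int_0^\infty t^{w-1}e^{-t}\langle T_0,\dots,T_m\rangle_t\,dt-\sum_{|k|<N}(-1)^{|k|}\alpha(k)\,\Gamma(w+|k|)\,\zeta_k^z(a_0,\dots,a_m)\tag{13}$$
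is negligible. For $m=0$ it is zero, and for $m>p$ each term is negligible. So assume $1\le m\le p$.

The idea is that frequencies under a trace add up to zero. One factor can be far from the diagonal only if a second one is too, so the smoothness of two factors can be used.

**Exponents.** Since $\nu_{da}=(\lambda-\mu)^2\nu_a$, we have $\mathcal A\subset\mathcal B_2^{\sigma+1}$. Choose $s$ with $p<s<\min(M+1,2\sigma+2)$. Then choose $b_0,\dots,b_m\in[0,s/2]$ as follows.

- If $m\ge2$, take all $b_j$ slightly larger than $(s-m)/2$.
- If $m=1$ and $s\ge2$, take $b_0=s/2$ and $b_1$ slightly larger than $s/2-1$.
- If $m=1$ and $s<2$, take $b_1=0$ and $b_0$ slightly larger than $s-1$.

In all cases $0<b_0<\sigma+1$, each other $b_j$ is $0$ or less than $\sigma$, and
$$s-m<b_i+b_j<N\qquad(i\ne j).$$
Put $\beta_j=(s-2b_j)/4\ge0$ and $\beta=\max_{i\ne j}(\beta_i+\beta_j)$. Then $\beta<m/2$.

If $h$ is a multiplier with $|h(y)|\le C|y|^{b_j}$, then
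$$(h(\partial)T_j)\,\Delta^{-\beta_j}\in L^2,\qquad\Delta^{-\beta_j}\,h(\partial)T_j\in L^2.\tag{14}$$
Indeed, $h(\partial)$ kills the scalar part of $a_0$. It multiplies $\nu_T$ by $|h(y)|^2$, where $y=\log\frac{1+\lambda^2}{1+\mu^2}$, and $|y|\le2\big||\lambda|-|\mu|\big|/\omega$. So both squared norms in (14) are at most $C\iint\big||\lambda|-|\mu|\big|^{2b_j}\omega^{-s}\,d\nu_T$, with $T=da_j$ or $T=a_0-1_{a_0}$. This is finite.

**Step 1: replacing $T_j$ by $T_j^\flat$ in the bracket.** Let $\psi(y)=\chi(4my)$ and split
$$T_j=\psi(\partial)T_j+(1-\psi)(\partial)T_j,\qquad T_j^\flat=\psi(\partial)T_j+(\chi-\psi)(\partial)T_j .$$
Call the first summands *low* and the second summands *high*. High factors satisfy (14). Low factors remain bounded after conjugation by any power of $\Delta$. Expand both brackets. The terms with no high factor agree.

Consider the terms with exactly one high factor, in slot $j$. Their integrands differ by
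$$\tau\big((1-\chi)(\partial)X\cdot Y\big)=\tau\big(X\cdot(1-\chi)(\partial)Y\big).$$
Here $X=T_je^{-tr_jD^2}\in L^2$, with any scalar part discarded, and $Y\in L^2$ is the cyclic product of the remaining factors. Each of the $m$ low factors has Arveson spectrum in $[-\frac1{2m},\frac1{2m}]$ for the group $\operatorname{Ad}\Delta^{iv}$, and spectra add under products. So $Y$ has spectrum in $[-\frac12,\frac12]$, and the difference is zero.

Now consider a term with at least two high factors. Choose $l$ with $r_l\ge1/(m+1)$. Move cyclically to the left and to the right from that heat factor, as far as the first high factors $S_i$ and $S_j$. They occupy different slots. The segment from $S_i$ to $S_j$ is
$$S_iY_1e^{-tr_lD^2}Y_2S_j=(S_i\Delta^{-\beta_i})(\Delta^{\beta_i}Y_1\Delta^{-\beta_i})(\Delta^{\beta_i+\beta_j}e^{-tr_lD^2})(\Delta^{-\beta_j}Y_2\Delta^{\beta_j})(\Delta^{-\beta_j}S_j),$$
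where $Y_1,Y_2$ are products of low factors and heat factors. By (14), its trace norm is at most $C(1+1/t)^\beta$, uniformly in $r$. So its contribution to (13) is negligible.

**Step 2: the Taylor remainder.** Let $\mathcal E(w)$ be (13) with $T_j^\flat$ in the bracket. Let $\mathcal E_\Lambda(w)$ be the same expression with every $T_j^\flat$ replaced by $S_j=\Pi T_j^\flat\Pi$. It is holomorphic for $\operatorname{Re}w>0$. For large $\operatorname{Re}w$ it tends to $\mathcal E(w)$, by the convergence argument of Lemma 2. By Vitali's theorem, it suffices to bound $\mathcal E_\Lambda$ locally uniformly on $\operatorname{Re}w>\beta$, independently of $\Lambda$.

At least two of the $S_j$ lie in $L^2$. For a multiplier $f(\ell)=\int e^{iv\cdot\ell}d\hat f(v)$ on $\mathbb R^{m+1}$ we can therefore define
$$\mathcal U(f)=\int\tau\big(S_0\Delta^{iv_0}\cdots S_m\Delta^{iv_m}\big)\,d\hat f(v).$$
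Write $x_j=e^{\ell_j}$ and $y_j=\ell_{j-1}-\ell_j$, with indices modulo $m+1$. Two rules follow from the definition:

- Multiplying $f$ by $h(\ell_j)$ amounts to replacing $S_j$ by $S_jh(\log\Delta)$.
- Multiplying $f$ by $h(y_j)$ amounts to replacing $S_j$ by $h(\partial)S_j$.

Since $\Delta$ is bounded on $\Pi\mathcal H$, the first rule shows that $\mathcal U$ is a compactly supported distribution. It thus extends to functions that are locally multipliers. The second rule shows that multiplying $f$ by $\prod_l\chi(y_l/2)$ does not change $\mathcal U(f)$.

We have $\mathcal E_\Lambda(w)=\mathcal U(f_w)$, where
$$f_w=\Gamma(w)\int_{\Sigma_m}\Big(\sum_jr_jx_j\Big)^{-w}dr-\sum_{|k|<N}(-1)^{|k|}\alpha(k)\,\Gamma(w+|k|)\,x_m^{-w-|k|}\prod_{j=1}^m(x_{j-1}-x_j)^{k_j}.$$
Put $\rho_j=r_0+\dots+r_{j-1}$. Then
$$\sum_jr_jx_j=x_m+\sum_{j=1}^m\rho_j(x_{j-1}-x_j),\qquad\int_{\Sigma_m}\prod_j\frac{\rho_j^{k_j}}{k_j!}\,dr=\alpha(k).$$
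So $f_w$ is a Taylor remainder. It is smooth, it is homogeneous of degree $-w$ in $x$, and it vanishes to order $N$ where $y=0$.

Every nonzero point of the hyperplane $\mathcal Y=\{\sum_jy_j=0\}$ has at least two nonzero coordinates. Choose a smooth partition of unity $(\kappa_{ij})_{i<j}$ on $\mathcal Y\setminus\{0\}$, homogeneous of degree zero, with $\kappa_{ij}$ supported where $y_iy_j\ne0$. Define $g_{ij}$ by
$$\kappa_{ij}\,f_w\prod_l\chi(y_l/2)=|y_i|^{b_i}|y_j|^{b_j}\,x_i^{-\beta_i}x_j^{\beta_i-w}\,g_{ij}.$$
By homogeneity, $g_{ij}$ is a function of $y\in\mathcal Y$ alone. It has compact support and is smooth away from $0$. Its derivatives of order $d$ are $O(|y|^{N-b_i-b_j-d})$, locally uniformly in $w$.

Decompose $g_{ij}$ smoothly into pieces supported where $|y|\sim2^{-l}$. The $L^1$ norm of the Fourier transform is dilation invariant, so for the $l$-th piece it is $O(2^{-l(N-b_i-b_j)})$. Since $b_i+b_j<N$, the norm $\|\hat g_{ij}\|_1$ is finite and locally bounded in $w$.

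The function $h_j(y)=|y|^{b_j}\chi(y)$ is also a multiplier. The two rules and Hölder's inequality give, for $\operatorname{Re}w>\beta$,
$$|\mathcal E_\Lambda(w)|\le C\sum_{i<j}\|\hat g_{ij}\|_1\,\big\|(h_i(\partial)T_i)\Delta^{-\beta_i}\big\|_2\,\big\|(h_j(\partial)T_j)\Delta^{-\beta_j}\big\|_2 .$$
By (14), the right side is finite, and it is independent of $\Lambda$. So (13) is negligible.

**Step 3: omitting $\flat$ under (W).** We have $T^{(1)}=(\Delta T\Delta^{-1}-T)\Delta$. So each unregularised zeta function is a finite linear combination of functions
$$\tau(S_0\cdots S_m\Delta^{-w}),\qquad S_j=\Delta^{c_j}T_j\Delta^{-c_j},\quad c_j\in\mathbb Z.$$
The regularised one is the same combination with $S_j^\flat$ in place of $S_j$.

By (W) and Hölder's inequality for $\nu_T$, every real conjugate $\Delta^c\,da\,\Delta^{-c}$ lies in $\mathcal B_2^{\sigma'}$ if $\sigma'<\sigma$ or $\sigma'=0$. The same holds for $a$, with $\sigma+1$ in place of $\sigma$. Thus (14) holds for all these conjugates.

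Split each $S_j$ into low and high parts. As in Step 1, the terms with at most one high factor cancel. A term with high factors $S'_i,S'_j$, where $i<j$, can be written
$$\tau\Big(A_0\,(S'_i\Delta^{-\beta_i})\,A_1\,(\Delta^{\beta_i}S'_j\Delta^{-\beta_i})\Delta^{\beta_i-w}\,A_2(w)\Big).$$
Here $A_0,A_1\in\mathcal N$, and $A_2(w)$ is the product of the last $m-j$ factors conjugated by $\Delta^w$. By (W), $A_2$ is an entire $\mathcal N$-valued function. By (14), the term is holomorphic for $\operatorname{Re}w>\beta$. So omitting $\flat$ changes each zeta function by a negligible function. ∎

## 6. Proof of Theorem C

**(1) The smoothness threshold.** Let $p\ge2$ and $1<c<3/2$. For $n\ge2$ put
$$\lambda_n=n^{1/p},\qquad d_n=\lambda_n\begin{pmatrix}1&0\\0&c\end{pmatrix},\qquad u_n=\begin{pmatrix}\sqrt{1-1/n}&-n^{-1/2}\\ n^{-1/2}&\sqrt{1-1/n}\end{pmatrix},\qquad\pi_0=\begin{pmatrix}1&0\\0&0\end{pmatrix}.$$
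In the odd case take $D=\bigoplus d_n$, and let $\mathcal A$ be the $*$-algebra generated by $u=\bigoplus u_n$. In the even case take
$$D=\bigoplus_n\begin{pmatrix}0&d_n\\d_n&0\end{pmatrix},\qquad\gamma=\bigoplus_n\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad e=\bigoplus_n\begin{pmatrix}u_n\pi_0u_n^*&0\\0&\pi_0\end{pmatrix},$$
and let $\mathcal A=\operatorname{span}\{1,e\}$, with $e_0=0$.

The spectral dimension is $p$. We have $\operatorname{Ind}=0$, because the Fredholm operator defining it is a direct sum of square matrices.

On the $n$-th block, $da=O(\lambda_nn^{-1/2})=O(\lambda_n^{1-p/2})$, and the eigenvalues of $|D|$ differ by $O(\lambda_n)$. This gives $d\mathcal A\subset\mathcal B_2^{p/2-1}$ and the $QC^k$ assertion. On each block $|y|\le2\log c<1$, which gives (W) and $T^\flat=T$.

The $n$-th block contributes $n^{-2z/p}h(n^{-1/2},n^{-2/p},z)$ to a zeta function of degree $m$. Here $h$ is entire in $z$, holomorphic near $(0,0)$ in its first two variables, and divisible by the $m$-th power of its first variable. Taylor expansion of $h$ and comparison with Riemann's zeta function give a meromorphic continuation with at most simple poles. For $m\ge3$ there is no pole at $0$. The series $\sum_n n^{-1-2z/p}$ has residue $p/2$ at $0$.

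In the odd case only $m=1$ contributes. If $\mu_1,\mu_2$ are the eigenvalues of $d_n$, the block trace is
$$\sum_{i,j}|(u_n)_{ij}|^2(\mu_i-\mu_j)(\mu_i^2-\mu_j^2)^k(1+\mu_j^2)^{-k-1/2-z}.$$
Therefore
$$\operatorname{res}_{z=0}Z=-\frac p{2\sqrt\pi}\sum_{k=0}^{M-1}\frac{(-1)^k\,\Gamma(k+\frac12)}{(k+1)!}\Big[(c-1)(c^2-1)^k+(c^{-1}-1)(c^{-2}-1)^k\Big].$$
This is a Laurent polynomial in $c$ whose coefficient of $c^{2M-1}$ is nonzero.

In the even case the zeta function of degree zero is
$$\sum_nn^{-1}\big[(1+c^2\lambda_n^2)^{-z}-(1+\lambda_n^2)^{-z}\big]=(c^{-2z}-1)\sum_nn^{-1-2z/p}+O(z).$$
Its value at $0$ is $-p\log c$. For $m=2$, each residue is $p/2$ times the coefficient of $n^{-1}$ in $h(n^{-1/2},0,0)$, which is a Laurent polynomial in $c$. Hence
$$\operatorname{res}_{z=0}Z=-p\log c+(\text{a Laurent polynomial in }c).$$

In neither parity does the residue vanish identically on $(1,3/2)$. Choose $c$ where it is nonzero.

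**(2) The exponent $2$.** Let $\mathcal F=\bigoplus_{n\ge0}(\mathbb C^2)^{\otimes n}$ be the full Fock space, with creation isometries $S_1,S_2$ and vacuum projection $P_0$. Let $y_i$ equal $2^{-n/2-1}S_i$ on level $n$. Level $n$ has dimension $2^n$, so $y_i$ lies in the Schatten class $L^q(\mathcal F)$ for every $q>2$.

On level $n$, the operator $\sum y_i^*y_i$ equals $2^{-n-1}$. The operator $\sum y_iy_i^*$ has the same value for $n\ge1$ and vanishes on the vacuum. Thus
$$\sum_i(y_iy_i^*-y_i^*y_i)=-\tfrac12P_0 .$$

Let $\mathcal A=\bigcap_{q>2}L^q(\mathcal F)$, and let $Y$ be the column with entries $y_1,y_2$. Let $e\in M_3(\mathcal A^\sim)$ be the range projection of the isometry
$$\begin{pmatrix}(1-Y^*Y)^{1/2}\\Y\end{pmatrix}.$$
Then $e_0=\operatorname{diag}(1,0,0)$ and $\mathrm{ch}_0=-\frac12P_0$.

Choose an odd self-adjoint operator $D'$ on a graded Hilbert space $\mathcal H'$, with compact resolvent, spectral dimension $p$ and $\operatorname{Index}D'_+=1$. Let $\mathcal A$ act on the first factor of $\mathcal F\otimes\mathcal H'$, and put $D=1\otimes D'$. Then $d\mathcal A=0$ and the stated summability conditions hold.

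Replacing $Y$ by $rY$, for $0\le r\le1$, joins $e$ to $e_0$ through projections. So $\operatorname{Ind}=0$. All terms of positive degree vanish, while the McKean–Singer formula gives $J_0^t(\mathrm{ch}_0)=-\frac12$. Hence $\Phi_0^z(\mathrm{ch}_0)=Z(z)=-\frac12\Gamma(z)$, and all three formulas give $-\frac12$ instead of $0$. ∎
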